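\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hn}{\hat{0}}
\newcommand{\He}{\hat{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\twist}{\mathfrak{I}(\theta)}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Fixed points in Gorenstein$^\ast$ posets]{A short proof of the
fixed point theorem for Gorenstein$^\ast$ posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hultman proved that if an involution acts on a poset which is
Gorenstein$^\ast$ over $\Z_2$, then the fixed points form a poset of the
same kind. We give a short, self-contained proof. It consists in showing
that every open interval of fixed points becomes acyclic when any one
facet is removed from its order complex. A similar deletion argument
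gives a direct proof of the principal application, namely the
Gorenstein$^\ast$ property and the rank formula for the Bruhat order on
twisted involutions in a Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

The Bruhat order on the twisted involutions of a Weyl group arose in the
work of Richardson and Springer \cite{RS} on Borel orbits in symmetric
varieties. Incitti \cite{incitti} examined the ordinary involutions of the
classical Weyl groups, and conjectured that the shellability, the
Eulerian property and the rank formula which he found there persist in
all Coxeter groups. Hultman \cite{H05} established a large part of this by
regarding twisted involutions as fixed points. His main theorem
\cite[Theorem 3.4]{H05} says that the Gorenstein$^\ast$ property over
$\Z_2=\Z/2\Z$ passes from a poset to the fixed points of any involutive
automorphism.

The proof in \cite{H05} has three stages. Smith's theorem on involutions
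of homology spheres \cite{smith} is quoted to see that the intervals of
fixed points are homology spheres of unknown dimension. One minimal
counterexample argument shows that graded posets with such intervals are
pseudomanifolds. A second one shows that the intervals are graded. We know
of no other proof for general posets. For twisted involutions, Hultman
\cite{H07} later obtained the stronger result that the open intervals are
PL spheres, using special matchings and a theorem of du Cloux, Dyer and
Reading \cite{ducloux,dyerthesis,reading}; see also \cite{H08}. That method
applies only in the presence of special matchings.

In this paper, the three stages are replaced by one observation. Let
$\sigma$ be a maximal chain of fixed points in an open interval. Discarding
the chains that contain $\sigma$ makes the interval acyclic, and so its
fixed part becomes acyclic too. But the fixed part has lost only the facet
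$\sigma$. It was therefore a homology sphere of dimension $\dim\sigma$. As
$\sigma$ is arbitrary, this also proves that it is graded. The argument
needs no induction, no pseudomanifolds and no fixed point theorem for
spheres. It uses only long exact sequences and the K\"unneth formula over
a field.

The two lemmas on which it rests are known, and we prove both in a few
lines. The first is the acyclic case of Smith theory, with its classical
proof; see \cite[Chapter III]{bredon}. The second is a form of the fact that
a punctured homology sphere is acyclic; compare \cite[Section 2]{AW}.
Removing a fixed point is also a familiar device in the theory of
transformation groups. Our contribution is to remove a facet of the fixed
complex, which determines its homology and its dimension at the same time.

Section \ref{se:prel} fixes notation, and Section \ref{se:main} contains
the whole proof of the main theorem. Section \ref{se:twist}, which is
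independent of Section \ref{se:main}, gives short proofs of the results on
twisted involutions \cite[Theorems 4.2 and 4.8]{H05}.

\section{Preliminaries}\label{se:prel}

\subsection{Posets and their homology}
Let $k$ be $\Z$ or $\Z_2$. For a finite poset $Q$, let $C(Q)$ be the
augmented chain complex over $k$ of the order complex of $Q$. Its basis
consists of the chains of $Q$, including the empty one, and a chain with
$m$ elements has degree $m-1$. Its homology is written $\tH_i(Q)$. We call
$Q$ a {\em homology $d$-sphere} if $\tH_d(Q)\cong k$ and all other groups
vanish. Thus the empty poset is a homology $(-1)$-sphere. For any complex
$C$, we write $H(C)$ for the direct sum of its homology groups, and call
$C$ {\em acyclic} if $H(C)=0$.

\begin{definition}
A finite graded poset with a bottom $\Hn$ and a top $\He$ is
{\em Gorenstein$^\ast$ over $k$} if, for all $u<v$, the open interval
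$(u,v)$ is a homology sphere whose dimension is that of its order complex.
\end{definition}

Given a chain $\sigma$ of $Q$, let $K(Q,\sigma)\subseteq C(Q)$ be the
subcomplex spanned by the chains that do not contain $\sigma$. In
particular, $K(Q,\emptyset)=0$. The quotient $C(Q)/K(Q,\sigma)$ has the
chains containing $\sigma$ as a basis. By the long exact sequence,
$K(Q,\sigma)$ is acyclic if and only if the projection onto this quotient
is an isomorphism on homology.

\subsection{Coxeter groups}
The following material is needed only in Section \ref{se:twist}. Let
$(W,S)$ be a Coxeter system with $S$ finite, identity $e$ and length
function $\ell$. Write $x\to y$ if $y=tx$ for a reflection $t$ and
$\ell(x)<\ell(y)$. The {\em Bruhat order} is the order generated by these
arrows. Its intervals are finite, and inversion preserves the arrows. We
use four textbook facts; see \cite[Proposition 2.2.7]{BB} for the first and
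\cite[Sections 5.3--5.8 and 7.2]{humphreys} for the others. Here,
$s,s'\in S$.
\begin{enumerate}
\item[(C1)] (Lifting Property) The maps $x\mapsto\max(x,sx)$ and
$x\mapsto\min(x,sx)$ preserve the Bruhat order, as do their right-handed
versions.
\item[(C2)] If $\ell(sx)=\ell(xs')$ and $\ell(sxs')=\ell(x)$, then $sx=xs'$.
\item[(C3)] (Strong Exchange Property) If $x\to y$, then any expression for
$y$, reduced or not, turns into one for $x$ upon deleting a suitable letter.
\item[(C4)] In the geometric representation $V$, whose basis is the set of
simple roots, each reflection $t$ acts as a linear reflection with a
positive root $\alpha_t$. We have $x\to tx$ if and only if $x^{-1}\alpha_t$
is positive, and $x\to xt$ if and only if $x\alpha_t$ is positive. If
$t\neq s$, then $s\alpha_t=\alpha_{sts}$.
\end{enumerate}

\section{Fixed points of an involution}\label{se:main}

In this section, all coefficients are in $\Z_2$.

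\begin{lemma}[Smith]\label{le:smith}
Let $\nu$ be an involutive automorphism of a finite-dimensional chain
complex $C$. Suppose that $\nu$ permutes a basis, and that the fixed basis
elements span a subcomplex $C'$. If $C$ is acyclic, then so is $C'$.
\end{lemma}

\begin{proof}
The subcomplex $A=(1+\nu)C$ is spanned by the sums of the two-element
orbits in the basis. Hence $\ker(1+\nu)=A\oplus C'$, and
\[
0\longrightarrow A\oplus C'\longrightarrow C
\stackrel{1+\nu}{\longrightarrow}A\longrightarrow 0
\]
is exact. As $H(C)=0$, the connecting map is an isomorphism
$H(A)\cong H(A)\oplus H(C')$. Comparing dimensions gives $H(C')=0$.
\end{proof}

\begin{lemma}\label{le:puncture}
Let $Q=(u,v)$ be an open interval in a poset which is Gorenstein$^\ast$
over $\Z_2$. Then $K(Q,\sigma)$ is acyclic for every chain $\sigma$ of $Q$.
\end{lemma}

\begin{proof}
Write $\sigma=\{x_1<\dots<x_m\}$. To extend $\sigma$ is to choose a chain
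in each of its gaps, so, up to a shift of degree,
\[
C(Q)/K(Q,\sigma)\cong C((u,x_1))\otimes C((x_1,x_2))\otimes\dots\otimes
C((x_m,v)).
\]
By the K\"unneth formula, this complex has one-dimensional homology, just
like $C(Q)$. It thus suffices to see that the projection is nonzero on
homology.

An open interval of dimension $0$ is a homology $0$-sphere, so it has two
elements. Therefore the sum of all maximal chains of $Q$ is a cycle. Its
image in the quotient is nonzero, because some maximal chain contains
$\sigma$. Having top degree, this image is not a boundary.
\end{proof}

We can now prove the main theorem of \cite{H05}.

\begin{theorem}\label{th:main}
If $P$ is Gorenstein$^\ast$ over $\Z_2$ and $\nu$ is an involutive
automorphism of $P$, then the induced subposet
$F=\{x\in P\mid \nu(x)=x\}$ is Gorenstein$^\ast$ over $\Z_2$.
\end{theorem}

\begin{proof}
Note that $F$ contains $\Hn$ and $\He$. Given $u<v$ in $F$, let $Q$ be the
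open interval $(u,v)$ of $P$, and put $R=Q\cap F$. Let $\sigma$ be any
maximal chain of $R$; it is empty if $R$ is.

The involution $\nu$ permutes the chains that span $K(Q,\sigma)$. Since
$\nu$ preserves order, a chain is fixed only if each of its elements is.
So the fixed basis elements span the subcomplex $K(R,\sigma)$, which is
acyclic by Lemmas \ref{le:puncture} and \ref{le:smith}. Hence $C(R)$ has
the same homology as $C(R)/K(R,\sigma)$. By maximality, $\sigma$ is the only
basis element of this quotient. Thus $R$ is a homology sphere of dimension
$|\sigma|-1$.

The homology of $R$ does not depend on $\sigma$, so all maximal chains of
$R$ have the same size. Consequently $F$ is graded, and each of its open
intervals is a homology sphere of top dimension.
\end{proof}

\section{Twisted involutions}\label{se:twist}

Let $\theta$ be an automorphism of $W$ with $\theta^2=\mathrm{id}$ and
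$\theta(S)=S$. The {\em twisted involutions} are the fixed points of
$x\mapsto x^\ast=\theta(x)^{-1}$. We write $\twist$ for the subposet of the
Bruhat order which they form. The intervals of $W$ are spheres by
Bj\"orner and Wachs \cite{BW}, so Theorem \ref{th:main} shows, as in
\cite{H05}, that the intervals of $\twist$ are Gorenstein$^\ast$ over $\Z_2$.
Below we prove this directly, over $\Z$, and obtain the rank function in
the same induction. Neither \cite{BW} nor PL topology is used.

The first lemma describes the special matchings of \cite{H07}, which go back
to \cite{RS} for finite $W$.

\begin{lemma}\label{le:pairs}
Each $s\in S$ determines a partition of $\twist$ into pairs. Writing
$x^-<x^+$ for the pair that contains $x$, we have $x=x^+$ if $sx<x$, and
one of the following holds:
\begin{enumerate}
\item[(a)] $x^+=sx^-=x^-\theta(s)$;
\item[(b)] $x^-<sx^-<sx^-\theta(s)=x^+$.
\end{enumerate}
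The maps $x\mapsto x^\pm$ preserve order, and $x^+$ covers $x^-$ in $\twist$.
\end{lemma}

\begin{proof}
For $x\in\twist$, consider the double coset
$D=\{x,sx,x\theta(s),sx\theta(s)\}$. The map $\ast$ fixes $x$ and
$sx\theta(s)$, and it interchanges $sx$ and $x\theta(s)$, which therefore
have equal length. If they coincide, $D$ consists of two twisted
involutions. If not, (C2) gives $\ell(sx\theta(s))=\ell(x)\pm2$, so $D$ is a
diamond whose two middle elements lie outside $\twist$. In either case
$D\cap\twist=\{\min D,\max D\}$, and this is our pair.

We reach $x^+$ from $x$ by applying $y\mapsto\max(y,sy)$ and then
$y\mapsto\max(y,y\theta(s))$. Thus $x\mapsto x^+$ preserves order by (C1),
and similarly for $x\mapsto x^-$. Finally, $x^-\le y\le x^+$ implies
$x^-\le y^-\le x^-$, so that $y$ belongs to the pair of $x$.
\end{proof}

Let $\theta$ act on $V$ by $\alpha_s\mapsto\alpha_{\theta(s)}$, so that
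$\theta w\theta=\theta(w)$ as operators. For $w\in W$, put
\[
r(w)=\rk(w\theta-1)-\rk(\theta-1),\qquad \rho(w)=\frac{\ell(w)+r(w)}{2}.
\]
On $\twist$, the function $r$ is the eigenspace statistic of Lusztig
\cite{lusztig}; see also \cite[Section 7]{deman}. Conjugate operators have
equal rank, so
\begin{equation}\label{eq:conj}
r(yw\theta(y)^{-1})=r(w)\qquad\text{for all }y,w\in W.
\end{equation}

\begin{lemma}\label{le:step}
We have $r(x^+)=r(x^-)+1$ in case {\rm (a)} and $r(x^+)=r(x^-)$ in case
{\rm (b)}. In both cases, $\rho(x^+)=\rho(x^-)+1$.
\end{lemma}

\begin{proof}
Case (b) follows from \eqref{eq:conj}. In case (a), the operator
$B=x^-\theta$ commutes with $s$, so it preserves the line
$\mathbb{R}\alpha_s$ and the hyperplane fixed by $s$. The root
$B\alpha_s=x^-\alpha_{\theta(s)}$ is positive by (C4), hence equal to
$\alpha_s$. Now $x^+\theta=sB$ agrees with $B$ on the hyperplane but
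negates $\alpha_s$. Thus $\rk(sB-1)=\rk(B-1)+1$.
\end{proof}

We shall use Quillen's observation \cite[1.5]{quillen} that a poset $Q$ is
contractible if there are an element $q$ and an order-preserving map
$f:Q\to Q$ with $x\le f(x)\ge q$ for all $x$, or dually. A related
suspension argument was used by Rambau \cite{rambau} for higher Bruhat
orders.

\begin{theorem}\label{th:twist}
For $u<v$ in $\twist$, the open interval $(u,v)\subseteq\twist$ is a homology
sphere over $\Z$ of dimension $\rho(v)-\rho(u)-2$. Consequently, $\twist$ is
graded with rank function $\rho$, and its intervals are Gorenstein$^\ast$
over $\Z$ and over $\Z_2$.
\end{theorem}

\begin{proof}
We use induction on $\ell(v)$. Choose $s$ with $sv<v$, so that $v=v^+$. If
$u=v^-$, then $(u,v)$ is empty and Lemma \ref{le:step} gives the claim.
Otherwise $u$ and $v$ lie in different pairs, whence $u^-<v^-$ and
$u^+<v^+$. The interval $X=(u^-,v^+)$ then contains $u^+$ as a minimal
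element and $v^-$ as a maximal one, and $u^+\ne v^-$.

The map $x\mapsto x^+$ sends $X\setminus\{v^-\}$ to itself and satisfies
$x\le x^+\ge u^+$ there. So $X\setminus\{v^-\}$ is contractible; that is,
$K(X,\{v^-\})$ is acyclic. The chains of $X$ through $v^-$ correspond to the
chains of $(u^-,v^-)$, which gives the first of the isomorphisms
\[
\tH_{i-1}((u^-,v^-))\cong\tH_i((u^-,v^+))\cong\tH_{i-1}((u^+,v^+)).
\]
The second is obtained dually, by deleting $u^+$. The claim holds for
$(u^-,v^-)$ by induction. By Lemma \ref{le:step} it holds for the other two
intervals as well, and one of them is $(u,v)$.

If $v$ covers $u$, then $(u,v)$ is a $(-1)$-sphere, so $\rho(v)=\rho(u)+1$.
Since $\rho(e)=0$, the rank function is $\rho$. The statement over $\Z_2$
follows by universal coefficients.
\end{proof}

It remains to express $\rho$ in the terms of \cite{H05}. A {\em twisted
identity} is an element of the form $y\theta(y)^{-1}$. The {\em twisted
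absolute length} $\ell^\theta(w)$ is the least number of letters whose
deletion from a reduced expression for $w$ leaves an expression for a twisted
identity. For $w\in\twist$, the proof below also shows that the choice of
expression is immaterial. As in Dyer's work on absolute length \cite{dyer},
we produce deletions from {\em paths} $x_0\to x_1\to\dots\to x_m$.

\begin{lemma}\label{le:path}
Suppose that $sy>y$ and that there is a path with $m$ arrows from $x$ to
$y$. Then there is a path with $m$ arrows from $sx$ to $sy$. The same holds
for multiplication on the right.
\end{lemma}

\begin{proof}
Let the path be $x_0\to\dots\to x_m$. By (C4), $sx_i\to sx_{i+1}$ unless
$x_{i+1}=sx_i$. If there is no such exception, multiply the path by $s$.
If the first one occurs at $i$, take
\[
sx_0\to\dots\to sx_i=x_{i+1}\to\dots\to x_m\to sx_m.
\]
The right-handed version follows by inversion.
\end{proof}

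\begin{theorem}
For $w\in\twist$, we have $\ell^\theta(w)=r(w)$. Hence the rank of $w$ in
$\twist$ equals $(\ell(w)+\ell^\theta(w))/2$.
\end{theorem}

\begin{proof}
Deleting a letter multiplies an element by a reflection, and so changes $r$
by at most one. By \eqref{eq:conj}, $r$ vanishes on twisted identities. Thus
at least $r(w)$ deletions are needed.

For the converse, it suffices by (C3) to find a path with $r(w)$ arrows from
a twisted identity to $w$. This is trivial for $w=e$. Otherwise, choose $s$
with $w=w^+$. By induction on length, there is a path with $r(w^-)$ arrows
from a twisted identity $z$ to $w^-$. In case (a), append the arrow
$w^-\to w$. In case (b), apply Lemma \ref{le:path} on the left and then on
the right to get an equally long path from the twisted identity
$sz\theta(s)$ to $w$. By Lemma \ref{le:step}, the new path has $r(w)$ arrows.
\end{proof}

\end{document}
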